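# Aggregation of Multiple Knockoffs with a Universal Power Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** The output of the model-X knockoff filter depends on a random draw, and the standard ways of aggregating draws can destroy all of its power. We construct an aggregation rule that is a deterministic function of the data, controls the false discovery rate in finite samples, and has a power guarantee for every response model and every knockoff statistic. With $s$ relevant features, it makes as many true discoveries as the filter run at any fixed lower level, apart from $O(s^{9/10}\log s)$ and the number of relevant features that the filter places on its negative side. The only assumption concerns the knockoff sampler. It holds for maximum-entropy and minimum-reconstructability Gaussian knockoffs with any covariance matrix. The proof rests on a new property of aggregation: null statistics averaged over knockoff draws always obey a law of large numbers.

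## 1. Introduction

The knockoff filter [BC15, CFJL18] selects features that carry information on a response given all the other features. It controls the false discovery rate (FDR) for any response model and any measure of feature importance. Because it relies on randomly generated copies of the features, two runs on the same data can report different discoveries.

Nguyen, Chevalier, Thirion and Arlot [NCTA20] proposed aggregation of multiple knockoffs (AKO), with the aim of obtaining stability, FDR control and good power together. Their FDR bound assumes that the null statistics are i.i.d., and their evidence on power is numerical. Ren and Barber [RB24] later obtained FDR control without that assumption by averaging e-values. In the example of Section 5, however, both methods have zero limiting power while the original filter does not. This leaves the central question open: can the randomness be removed, in the full generality of the knockoff framework, while keeping both FDR control and power?

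We answer it with two results.

- **Aggregation weakens dependence** (Theorem 1). Once knockoff statistics are averaged over draws, any Lipschitz count of null features is within square-root order of a quantity obtained by swapping columns one at a time. Nothing is assumed on the statistic or the response. This makes precise a suggestion in the discussion of [NCTA20].
- **Derandomization preserves power** (Theorem 2). Thresholding knockoff selection frequencies at suitably calibrated values controls the FDR in finite samples. As the number of relevant features grows, the rule always retains at least a fraction $1-\beta$ of the power of the filter at level $\beta$, for any $\beta$ below the target level. It retains all of that power when the filter uses its error budget, or when few relevant features fall on the filter's negative side.

The constants in our bounds are large, so the power guarantee is informative only asymptotically. Section 6 discusses this and the other limitations.

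**Notation.** We write $[p]=\{1,\dots,p\}$, $u_+=\max(u,0)$ and $\operatorname{clip}(u)=\min(u_+,1)$. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants. The operators $\mathbb E_*$ and $\mathbb P_*$ average over the knockoffs with the data held fixed.

## 2. Background

**Problem Setting.** We observe $n$ i.i.d. copies of a pair $(\mathbf x,y)$, where $\mathbf x=(x_1,\dots,x_p)$ has a known law. The data are denoted $(\mathbf X,\mathbf y)$. Feature $j$ is null if $y$ is independent of $x_j$ given the other features. Let $\mathcal N$ be the set of nulls, $\mathcal S=[p]\setminus\mathcal N$ and $s=|\mathcal S|$. A selection $\widehat S$ has
$$\mathrm{FDR}=\mathbb E\,\frac{|\widehat S\cap\mathcal N|}{|\widehat S|\vee1},\qquad \mathrm{Power}=\frac{\mathbb E|\widehat S\cap\mathcal S|}{s}.$$

**Knockoff Inference.** A knockoff sampler draws $\tilde{\mathbf x}$ given $\mathbf x$, independently of $y$, so that exchanging $x_k$ and $\tilde x_k$ preserves the law of $(\mathbf x,\tilde{\mathbf x})$ for each $k$. Applying it independently to the rows of $\mathbf X$ gives $\tilde{\mathbf X}$.

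For a function $F$ of $(\mathbf X,\tilde{\mathbf X},\mathbf y)$, let $F^{(k)}$ be its value after the columns $\mathbf X_k$ and $\tilde{\mathbf X}_k$ are exchanged. If $F$ depends on the data alone, $F^{(k)}$ is $F$ recomputed with $\tilde{\mathbf X}_k$ in place of $\mathbf X_k$. A knockoff statistic is a vector $\mathbf W$ with $W_j^{(j)}=-W_j$ and $W_j^{(k)}=W_j$ for $k\ne j$. We use two facts from [CFJL18, Lemmas 1 and 2].

- **(K1)** For $k\in\mathcal N$, exchanging $\mathbf X_k$ and $\tilde{\mathbf X}_k$ preserves the law of $(\mathbf X,\tilde{\mathbf X},\mathbf y)$.
- **(K2)** Given $(|W_j|)_{j\in[p]}$, the signs of the nonzero null $W_j$ are independent fair coins.

Rank the features by decreasing $|W_j|$, breaking ties by index, and let $r_j$ be the rank of $j$. The ranks are unchanged by swaps. Let $R_\ell$ and $N_\ell$ count the positive and the negative statistics among the first $\ell$ ranks. For a level $\beta$, put
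$$A_\ell=\beta R_\ell-N_\ell .$$
Let $\hat\ell$ be the largest $\ell\le\#\{j:W_j\ne0\}$ with $A_\ell\ge1$, and $\hat\ell=0$ if there is none. The selection of the knockoff filter (KO) and its negative side are
$$S_{\rm KO}=\{j:r_j\le\hat\ell,\ W_j>0\},\qquad S^-_{\rm KO}=\{j:r_j\le\hat\ell,\ W_j<0\}.$$
This is the usual knockoff+ selection when the nonzero $|W_j|$ are distinct, and contains it otherwise.

Our only assumption involves the following property of the sampler. It is a form of spectral independence [ALO20].

**Definition 1 (Dependence index).** A sampler has index at most $\Lambda\ge1$ if, for almost every $\mathbf x$ and all square-integrable $f_1,\dots,f_p$,
$$\operatorname{Var}\Big(\sum_k f_k(\tilde x_k)\,\Big|\,\mathbf x\Big)\le\Lambda\sum_k\operatorname{Var}\big(f_k(\tilde x_k)\,\big|\,\mathbf x\big).$$

Every sampler has index at most $p$. The index does not involve the response, the statistic or the sample size, so it can be bounded before any data are seen.

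**Loss of Power under Aggregation.** Let $\varphi_j$ be the frequency with which feature $j$ is selected over knockoff draws. The filter controls the linear quantity $\sum_{j\in\mathcal N}\varphi_j$. To count the nulls with $\varphi_j\ge\theta$, the analyses of [NCTA20, RWC23, RB24] use versions of Markov's inequality $\mathbf 1\{\varphi_j\ge\theta\}\le\varphi_j/\theta$. The factor $1/\theta$ must then be paid by lowering the level of the filter, and a constant-factor reduction of the level can remove every discovery. We will estimate the count instead.

## 3. Frequency-Calibrated Knockoffs

### 3.1 Algorithm Description

Fix a target level $\alpha\le1/2$, a base level $\beta\in(0,\alpha)$ and a bound $\Lambda$ on the index. Put $\varepsilon=\alpha-\beta$. Since $s$ is unknown, the procedure works at every scale $m$ in the set $\mathcal M$ of powers of two with $\Lambda<m<12p$. At scale $m$, define
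$$K=K_m=\big\lceil(m/\Lambda)^{1/10}\big\rceil\ge2,\qquad \sigma_m=50(1+\log_2m)K^3\sqrt{\Lambda m},\qquad \nu_m=30K\sigma_m/\varepsilon .$$
We omit the dependence on $m$ from the other symbols.

The first step softens the cutoff of the filter, so that changing one sign has little effect on the other features.

**Definition 2 (Selection frequencies).** For $\omega$ uniform on $[0,1]$, let $L=\max\{0\le\ell\le m\wedge p:A_\ell\ge-\omega\sqrt m\}$ and $c_j=\mathbb P_\omega(r_j\le L)$. Explicitly,
$$c_j=\mathbf 1\{r_j\le m\}\operatorname{clip}\Big(1+m^{-1/2}\max_{r_j\le\ell\le m\wedge p}A_\ell\Big).\tag{1}$$
Set $g_j=c_j\mathbf 1\{W_j>0\}$ and $\varphi_j=\mathbb E_*g_j$.

The second step estimates how many nulls exceed a threshold. Let $\Theta=\{i/K^2:i\in\mathbb N,\ K<i\le K^2\}$. For $\theta\in\Theta$ and $u\in[0,1]$, let
$$h_\theta(u)=\operatorname{clip}\big(1+K^2(u-\theta)\big),\qquad q_\theta(u)=h_\theta(u)/u .$$
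Thus $h_\theta(u)\ge\mathbf 1\{u\ge\theta\}$, and both functions are zero for $u\le1/K$. We also allow the threshold $\theta=\infty$, with $h_\infty=q_\infty=0$.

**Definition 3 (Mirror cost).** The cost of applying threshold $\theta$ to feature $j$ is
$$v_j(\theta)=\mathbb E_*\Big[g_j^{(j)}\,q_\theta\big(\varphi_j^{(j)}\big)\Big].$$

In words, whenever a knockoff column beats its original and would be selected, we compute the selection frequency it would have if it were the real column. If that frequency exceeds the threshold, we count the column with inverse-frequency weight, as in a Horvitz–Thompson estimator. For a null $j$, (K1) gives $\mathbb E\,v_j(\theta)=\mathbb E[g_jq_\theta(\varphi_j)]=\mathbb E\,h_\theta(\varphi_j)$, so no Markov factor appears.

The average behavior of the filter is a mixture of threshold rules. One threshold cannot always reproduce such a mixture, for instance when many features share the same frequency. Two thresholds are enough.

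**Definition 4 (Candidates).** A candidate is a vector $\mathbf t\in(\Theta\cup\{\infty\})^p$ that is constant on an interval of indices and constant on its complement. Its selection and its cost are
$$S(\mathbf t)=\{j:\varphi_j\ge t_j\},\qquad \widehat V(\mathbf t)=\sum_{j=1}^pv_j(t_j).$$
It is admissible if $\widehat V(\mathbf t)\le(\alpha-\varepsilon/2)|S(\mathbf t)|$ and $|S(\mathbf t)|\ge\nu_m$.

> **Algorithm 1: FKO (frequency-calibrated knockoffs)**
>
> **Input:** $\mathbf X,\mathbf y$; levels $\beta<\alpha$; index bound $\Lambda$.
>
> 1. For each $m\in\mathcal M$, compute the frequencies $\varphi_j$ and the costs $v_j(\theta)$.
> 2. Among the admissible candidates at all scales, find one that maximizes $|S(\mathbf t)|-\widehat V(\mathbf t)$, breaking ties by a fixed rule.
>
> **Return:** its selection $\widehat S$, or $\widehat S=\emptyset$ if no candidate is admissible.

The output depends on the data only through averages over all knockoff draws, so it is deterministic. Appendix A.5 shows that polynomially many draws approximate these averages well enough for our guarantees.

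### 3.2 Related Work

Ren, Wei and Candès [RWC23] threshold selection frequencies and bound the expected number of false discoveries. Ren and Barber [RB24] remark that a direct FDR bound for that rule appears impossible, and introduce averaged e-values instead. Lee and Ren [LR24] enlarge the resulting selection by conditional calibration, and Blain et al. [BTGN23] bound the false discovery proportion of aggregated knockoffs. To our knowledge, none of these works proves a general power comparison with the original filter.

Asymptotic results on aggregation are obtained in [DLXL23] under ranking consistency, and in [SCZ25], which includes a power guarantee, under regularity assumptions on the statistics. Ramdas [Ram26] avoids rounding by reporting fractional discoveries. Simultaneous knockoffs [GZ19] reduce variability but change the sampler and remain random.

Luo, Fithian and Lei [LFL24] estimate the FDR of a selection rule by resampling one column at a time, and bound the variance for the Lasso in block-orthogonal designs. The mirror cost is related to their estimator. The principle that averaging gives stability without assumptions was established for bagging by Soloff, Barber and Willett [SBW24]. Their result concerns the removal of an observation, whereas ours concerns features and uses the swap symmetry.

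## 4. Theoretical Results

### 4.1 Dependence Index of Common Samplers

If the features are independent and the knockoffs are independent copies, the index is $1$. For $\mathbf x\sim N(0,\Sigma)$ with $\Sigma\succ0$, Gaussian knockoffs are specified by a matrix $D=\operatorname{diag}(d_k)$ with $0\prec D\preceq2\Sigma$. The conditional covariance of $\tilde{\mathbf x}$ given $\mathbf x$ is $2D-D\Sigma^{-1}D$.

**Proposition 1 (Proof in Appendix A.1).** *Gaussian knockoffs have index at most*
$$\max_k\frac{2}{2-d_k(\Sigma^{-1})_{kk}}.$$
*In particular, the index is at most $2/\delta$ if $D\preceq(2-\delta)\Sigma$. For maximum-entropy knockoffs [GZ19] and minimum variance-based reconstructability (MVR) knockoffs [SJ22], it is at most $2$ for every $\Sigma$.*

### 4.2 Weak Dependence of Aggregated Statistics

**Theorem 1.** *Suppose that the sampler has index at most $\Lambda$. Let $T_j=\mathbb E_*\psi(W_j)$, where $\mathbb E\psi(W_j)^2<\infty$, and let $h$ be $1$-Lipschitz. For every response model and every knockoff statistic,*
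$$\mathbb E\Big(\sum_{j\in\mathcal N}h(T_j)-\sum_{j\in\mathcal N}\mathbb E_*h\big(T_j^{(j)}\big)\Big)^2\le16\Lambda\sum_{j\in\mathcal N}\mathbb E\,\psi(W_j)^2 .$$

The centering has to be random, since all the statistics may share a common random scale.

For a square-integrable $F$ with values in a Euclidean space, define the total influence of the nulls by
$$\operatorname{Inf}(F)=\sum_{k\in\mathcal N}\mathbb E\|F-F^{(k)}\|^2 .$$
A single statistic $W_j$ is affected by only one swap. Its average $T_j$ can be affected by all of them, because a swap changes the data from which new knockoffs are drawn. The key lemma says that the total effect nevertheless stays bounded.

**Lemma 1.** *For real-valued square-integrable $F$,*
$$\operatorname{Inf}(\mathbb E_*F)^{1/2}\le2(\Lambda\,\mathbb EF^2)^{1/2}+\operatorname{Inf}(F)^{1/2}.$$

*Proof.* Put $\bar F=\mathbb E_*F$ and $u_k=\mathbb E[F\mid\mathbf X,\mathbf y,\tilde{\mathbf X}_k]$. We first show that
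$$\sum_{k=1}^p\mathbb E_*(u_k-\bar F)^2\le\Lambda\,\mathbb E_*(F-\bar F)^2.\tag{2}$$

Fix the data. Let $H_i$ be the space of centered square-integrable functions of the $i$-th knockoff row, and let $\Pi_{ik}$ be the orthogonal projection of $H_i$ onto the functions of its $k$-th entry. Definition 1 says that the map $(f_k)_k\mapsto\sum_kf_k$ has squared norm at most $\Lambda$. The same holds for its adjoint, so $\sum_k\Pi_{ik}\preceq\Lambda I$.

The knockoff rows are independent given the data. Hence the centered functions of $\tilde{\mathbf X}$ form the orthogonal sum of the spaces $\bigotimes_{i\in E}H_i$ over nonempty $E\subset[n]$. On such a space, conditioning on column $k$ acts as $\bigotimes_{i\in E}\Pi_{ik}$, which is at most $\Pi_{i_0k}\otimes I$ for any fixed $i_0\in E$. Summing over $k$ proves (2).

Now let $k$ be null. The swap of $k$ preserves both the joint law and the $\sigma$-field generated by $(\mathbf X,\mathbf y,\tilde{\mathbf X}_k)$. Therefore $u_k^{(k)}=\mathbb E[F^{(k)}\mid\mathbf X,\mathbf y,\tilde{\mathbf X}_k]$. In the decomposition
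$$\bar F-\bar F^{(k)}=(\bar F-u_k)+\big(u_k-u_k^{(k)}\big)+(u_k-\bar F)^{(k)},$$
the first and third terms have the same $L^2$ norm by (K1). The second has norm at most $\|F-F^{(k)}\|_{L^2}$ by Jensen's inequality. Minkowski's inequality over $k\in\mathcal N$, together with (2), gives the result. ∎

The next lemma is the discrete form of the standard second-moment bound for Skorokhod integrals.

**Lemma 2.** *For square-integrable $f_j$ with values in a Euclidean space,*
$$\mathbb E\Big\|\sum_{j\in\mathcal N}\big(f_j-f_j^{(j)}\big)\Big\|^2\le\sum_{j\in\mathcal N}\operatorname{Inf}(f_j).$$

*Proof.* By (K1), the operators $\partial_kf=(f-f^{(k)})/2$, $k\in\mathcal N$, are commuting orthogonal projections in $L^2$. Hence
$$\langle\partial_jf_j,\partial_kf_k\rangle=\langle\partial_j\partial_kf_j,\partial_j\partial_kf_k\rangle\le\tfrac12\big(\|\partial_kf_j\|_{L^2}^2+\|\partial_jf_k\|_{L^2}^2\big).$$
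Sum over $j,k\in\mathcal N$ and multiply by $4$. ∎

*Proof of Theorem 1.* A null $W_j$ is symmetric, so
$$\operatorname{Inf}(\psi(W_j))=\mathbb E\big(\psi(W_j)-\psi(-W_j)\big)^2\le4\,\mathbb E\psi(W_j)^2 .$$
Lemma 1 gives $\operatorname{Inf}(h(T_j))\le\operatorname{Inf}(T_j)\le16\Lambda\,\mathbb E\psi(W_j)^2$. Apply Lemma 2 to $f_j=h(T_j)$, and then Jensen's inequality to $\mathbb E_*$. ∎

**Remark 1 (The order in $\Lambda$ is sharp).** Take $n=1$, a constant response, and independent features $x_k=(a_k,b_k)$ uniform on $\{\pm1\}^2$. Split $[p]$ into blocks of size $\Lambda$. In each block, a fair coin decides whether the knockoff flips all the $a_k$ or all the $b_k$. This is a valid sampler of index at most $\Lambda$.

Let $W_j$ be $a_jb_j$ times the product of the unflipped coordinates in the block of $j$. For $T_j=\mathbb E_*W_j$, we have $|T_j|=\mathbf 1\{\prod a_k=\prod b_k\}$, with products over the block, and $|T_j^{(j)}|=1-|T_j|$. With $h=|\cdot|$, the left side of Theorem 1 equals $\Lambda p$ and the right side equals $16\Lambda p$. In particular, the law of large numbers can fail when $\Lambda=p$.

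### 4.3 Validity of the Mirror Cost

At scale $m$, define the largest error over all candidates,
$$\Delta_m=\max_{\mathbf t}\Big|\sum_{j\in\mathcal N}\big(h_{t_j}(\varphi_j)-v_j(t_j)\big)\Big| .$$
Since $h_\theta(u)\ge\mathbf 1\{u\ge\theta\}$ and $v_j\ge0$, every candidate satisfies
$$|S(\mathbf t)\cap\mathcal N|\le\widehat V(\mathbf t)+\Delta_m.\tag{3}$$

**Lemma 3 (Proof in Appendix A.2).** *For every $m\in\mathcal M$, $\mathbb E\Delta_m\le\sigma_m$.*

The bound does not depend on $n$ or $p$, although the number of candidates grows with $p$.

### 4.4 FDR Control and Power of FKO

**Theorem 2.** *Suppose that the sampler has index at most $\Lambda$, and let $0<\beta<\alpha\le1/2$. For all $n$ and $p$, every response model and every knockoff statistic, the output $\widehat S$ of Algorithm 1 satisfies*
$$\mathrm{FDR}\le\alpha .$$
*Moreover, if $s\ge1$ and $S_{\rm KO}$, $S^-_{\rm KO}$ are computed at level $\beta$, then*
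$$\mathbb E|\widehat S\cap\mathcal S|\ \ge\ \max\Big\{\mathbb E|S_{\rm KO}\cap\mathcal S|-\mathbb E|S^-_{\rm KO}\cap\mathcal S|,\ (1-\beta)\,\mathbb E|S_{\rm KO}|\Big\}-\frac{C\Lambda^{1/10}s^{9/10}\log(2s)}{\alpha-\beta}.$$

*Sketch of the proof.* FDR control follows from (3) and Lemma 3. For power, average the threshold rules uniformly over $\theta$. The size of this mixture is essentially the mean size of $S_{\rm KO}$. Because the weights $q_\theta$ average to about one, its cost is essentially the mean size of $S^-_{\rm KO}$. The mixture therefore inherits the filter's own estimate of its false discovery proportion, and a convexity argument replaces it by a single candidate. Appendix A.3 contains the full proof. ∎

Dividing by $s$ gives the following consequence.

**Corollary 1.** *Fix $\alpha$, $\beta$ and $\Lambda$, and let $s\to\infty$, with everything else varying arbitrarily. Then*
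$$\mathrm{Power}(\mathrm{FKO})\ge(1-\beta)\,\mathrm{Power}(\mathrm{KO})-o(1).$$
*The stronger bound $\mathrm{Power}(\mathrm{FKO})\ge\mathrm{Power}(\mathrm{KO})-o(1)$ holds under either of the following conditions:*

- *(a) $\mathbb E|S^-_{\rm KO}\cap\mathcal S|=o(s)$;*
- *(b) the filter uses its error budget, that is, $\mathbb E|S_{\rm KO}\cap\mathcal N|\ge\beta\,\mathbb E|S_{\rm KO}|-o(s)$.*

Condition (a) is mild in sparse problems. Appendix A.3 shows that $\mathbb E\hat\ell=O(s)$, so $\mathbb E|S^-_{\rm KO}|=O(s)$. Hence (a) holds whenever $s=o(p)$ and a relevant feature is, on average, no more likely than a null one to fall in $S^-_{\rm KO}$.

## 5. A Solvable Example

The following model shows that earlier rules can lose all the power of the filter, and that FKO can greatly exceed it.

**Setup.** Take $n=1$ and $s=p/2$. The features and knockoffs are independent and uniform on the circle $[0,1)$, so $\Lambda=1$. The response is the vector with entries $y_j=x_j-U_j\bmod1$. The $U_j$ are independent of each other and of the features, uniform on $[0,1]$ for null $j$, and uniform on $[0,0.1]$ otherwise. Put $\tilde U_j=\tilde x_j-y_j\bmod1$ and $W_j=\tilde U_j-U_j$. The target level is $\alpha=0.1$.

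**Compared Methods.** Each aggregation rule is taken in its limit of infinitely many draws.

- AKO [NCTA20] sets $\pi_j=(1+\#\{k:W_k\le-W_j\})/p$ if $W_j>0$, and $\pi_j=1$ otherwise. It applies the Benjamini–Hochberg (BH) procedure to the conditional $\gamma$-quantiles of $\pi_j$, divided by $\gamma$ and capped at one.
- The rule of [RB24] applies e-BH to
$$e_j=\mathbb E_*\frac{p\,\mathbf 1\{W_j\ge\tau\}}{1+\#\{k:W_k\le-\tau\}},$$
where $\tau>0$ is a knockoff threshold at a tuning level $\alpha_{\rm kn}$. It selects $k$ features only if each of them has $e_j\ge p/(\alpha k)$.

**Proposition 2 (Proof in Appendix A.4).** *As $p\to\infty$, the powers converge to the following limits.*

| Method | Limiting power |
|---|---|
| AKO, any fixed $\gamma\in(0,1)$ | $0$ |
| Averaged e-values, any $\alpha_{\rm kn}$ | $0$ |
| KO at level $0.1$ | $(1+\sqrt{0.1})/9-0.05\approx0.096$ |
| FKO, any fixed $\beta\in(1/11,1/10)$ | $1$ |

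## 6. Discussion

Averaging over knockoff draws supplies the weak dependence that earlier analyses had to assume. It makes the number of false selections at a frequency threshold estimable, and this removes the constant-factor cost of aggregation. The result has four limitations.

First, with the constants given here, the size floor $\nu_m$ exceeds any realistic number of features, so Algorithm 1 as stated would return the empty set in practice. Theorem 1 has a small constant, and the unbiasedness of the mirror cost for nulls is exact. A practical calibration built on them remains to be developed. We do not claim that the exponent $9/10$ is optimal.

Second, the benchmark runs at a level $\beta<\alpha$, although the gap can be arbitrarily small, and it is reduced by $\mathbb E|S^-_{\rm KO}\cap\mathcal S|$. This term arises because the mirror cost, like the filter itself, treats every winning knockoff as evidence of a null. We have not removed it in general.

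Third, Remark 1 shows that Theorem 1 needs some condition on the sampler. We have verified ours for independent and Gaussian designs. Hidden Markov knockoffs are a natural next case.

Finally, the order of the feature indices decides the fate of features whose frequency lies between the two thresholds. Any ordering fixed in advance may be used.

## Appendix A. Detailed Proofs

### A.1 Proof of Proposition 1

Let $V=2D-D\Sigma^{-1}D$ and $Q=D^{1/2}\Sigma^{-1}D^{1/2}$. Then $V_{kk}=d_k(2-Q_{kk})$. We may assume $Q_{kk}<2$ for all $k$, since the bound is infinite otherwise. Let $\Xi$ be the correlation matrix associated with $V$. From $V\preceq2D$ we get $\Xi\preceq\lambda I$, where $\lambda=\max_k2/(2-Q_{kk})$.

Expand each $f_k$ in the orthonormal Hermite polynomials of the standardized $\tilde x_k$, and let $\mathbf a_d\in\mathbb R^p$ collect the coefficients of degree $d$. Then
$$\operatorname{Var}\Big(\sum_kf_k(\tilde x_k)\,\Big|\,\mathbf x\Big)=\sum_{d\ge1}\mathbf a_d^\top\,\Xi^{\circ d}\,\mathbf a_d ,$$
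where $\Xi^{\circ d}$ is the entrywise power. The Schur product theorem gives $\Xi^{\circ d}\preceq(\lambda I)\circ\Xi^{\circ(d-1)}=\lambda I$. This proves the first claim. The second follows because $D\preceq(2-\delta)\Sigma$ implies $Q\preceq(2-\delta)I$.

Put $H=(2\Sigma-D)^{-1}$. The two remaining constructions minimize, respectively,
$$-\sum_k\log d_k-\log\det(2\Sigma-D)\qquad\text{and}\qquad\sum_k d_k^{-1}+\operatorname{tr}H .$$
Both objectives diverge at the boundary of the feasible set. Their stationarity conditions are $d_k^{-1}=H_{kk}$ and $d_k^{-2}=(H^2)_{kk}\ge H_{kk}^2$. In either case $d_kH_{kk}\le1$.

Now $D^{1/2}HD^{1/2}=Q(2I-Q)^{-1}$, and $u\mapsto u/(2-u)$ is convex on $(0,2)$. Jensen's inequality for the spectral measure of $Q$ at the $k$-th basis vector gives $Q_{kk}/(2-Q_{kk})\le d_kH_{kk}\le1$. Thus $Q_{kk}\le1$ and $\lambda\le2$. ∎

### A.2 Proof of Lemma 3

**Influence bounds.** Let $\mathcal T=\{j:r_j\le m\}$, a set that is invariant under swaps. Swapping $k$ changes each $A_\ell$ with $\ell\le m$ by at most $2\cdot\mathbf 1\{k\in\mathcal T\}$. By (1),
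$$|c_j-c_j^{(k)}|\le2m^{-1/2}\,\mathbf 1\{j,k\in\mathcal T\}.\tag{4}$$
The same bound holds for $g_j$ when $k\ne j$, while $|g_j-g_j^{(j)}|\le\mathbf 1\{j\in\mathcal T\}$. Hence $\sum_j\operatorname{Inf}(g_j)\le5m$. Since $\sum_jg_j^2\le m$, Lemma 1 and Minkowski's inequality give
$$\sum_j\operatorname{Inf}(\varphi_j)\le\big(2\sqrt{\Lambda m}+\sqrt{5m}\big)^2\le18\Lambda m .$$

Let $q$ be a function on $[0,1]$ with values in a Euclidean space, with norm at most $a$ and Lipschitz constant at most $b$. Put $f_j=g_jq(\varphi_j)$. Then $\|f_j-f_j^{(k)}\|\le a|g_j-g_j^{(k)}|+b|\varphi_j-\varphi_j^{(k)}|$, so
$$\Big(\sum_j\operatorname{Inf}(f_j)\Big)^{1/2}\le a\sqrt{5m}+b\sqrt{18\Lambda m}.\tag{5}$$

Take $q=(q_\theta)_{\theta\in\Theta}$. It has at most $K^2$ coordinates, each bounded by $K$, so we may take $a=K^2$. Almost everywhere, $q_\theta'(u)=h_\theta'(u)/u-h_\theta(u)/u^2$, and at most one of the $h'_\theta(u)$ is nonzero. So we may take $b=K^3+K\cdot K^2=2K^3$. As $K\ge2$, the right side of (5) is at most $\rho:=10K^3\sqrt{\Lambda m}$.

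**Maximum over intervals.** We use the dyadic argument of Rademacher and Menshov. List the elements of $\mathcal T$ in increasing order of index. Let $P_l$ be the sum of $f_j-f_j^{(j)}$ over the null features among the first $l$ elements of the list. Features outside $\mathcal T$ have $f_j=f_j^{(j)}=0$.

For $0\le i\le\log_2m$, cut the list into consecutive blocks of length $2^i$. Each block $J$ is invariant under swaps. Apply Lemma 2 to the functions $\mathbf 1\{j\in J\}f_j$ and sum over the blocks of this length:
$$\sum_J\mathbb E\Big\|\sum_{j\in J\cap\mathcal N}\big(f_j-f_j^{(j)}\big)\Big\|^2\le\sum_j\operatorname{Inf}(f_j)\le\rho^2 .$$
Every initial segment of the list is a disjoint union of at most one block of each length. Therefore $\mathbb E\max_l\|P_l\|\le(1+\log_2m)\rho$.

Finally, the $\theta$-coordinate of $\mathbb E_*(f_j-f_j^{(j)})$ is $h_\theta(\varphi_j)-v_j(\theta)$. A sum over an interval involves two of the $P_l$, and a sum over its complement involves three. Hence $\Delta_m\le5\,\mathbb E_*\max_l\|P_l\|$, and $\mathbb E\Delta_m\le\sigma_m$. ∎

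### A.3 Proof of Theorem 2

**FDR control.** By (3) and admissibility, the false discovery proportion is at most
$$\alpha-\frac\varepsilon2+\sum_{m\in\mathcal M}\frac{\Delta_m}{\nu_m}.$$
Lemma 3 gives $\mathbb E\Delta_m/\nu_m\le\varepsilon/(30K_m)$. Also $\sum_{m\in\mathcal M}K_m^{-1}\le(1-2^{-1/10})^{-1}<15$. Hence $\mathrm{FDR}\le\alpha$.

**Power.** From now on, $m$ is the power of two with $6s\le m<12s$. Let $G=|S_{\rm KO}|-|S^-_{\rm KO}|\ge0$. Let $\Gamma$ be the maximum found by Algorithm 1, with $\Gamma=0$ if no candidate is admissible.

*Step 1: the benchmark.* Let $Z_\ell$ be the sum of the signs of the null statistics among the first $\ell$ ranks. By (K2), given the magnitudes, it is a sum of at most $\ell$ independent fair signs.

If $\hat\ell=\ell>m$, then $R_\ell+N_\ell=\ell$ and $N_\ell\le R_\ell/2$. Thus $Z_\ell\ge\ell/3-s\ge\ell/6$, an event of probability at most $e^{-\ell/72}$ by Hoeffding's inequality. It follows that
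$$\mathbb E\big[\hat\ell\,\mathbf 1\{\hat\ell>m\}\big]\le C.\tag{6}$$
In particular $\mathbb E\hat\ell=O(s)$, so the power bound is trivial when $s<\Lambda$. Assume $s\ge\Lambda$, so that $m\in\mathcal M$.

We have $G\ge(1-\beta)|S_{\rm KO}|$ and $G=|S_{\rm KO}\cap\mathcal S|-|S^-_{\rm KO}\cap\mathcal S|+Z_{\hat\ell}$. Doob's inequality and (6) give $\mathbb E|Z_{\hat\ell}|\le2\sqrt m+C$. It therefore suffices to prove
$$\mathbb E|\widehat S\cap\mathcal S|\ge\mathbb EG-O(\xi/\varepsilon),\qquad\text{where }\xi=m(\Lambda/m)^{1/10}\log m.\tag{7}$$
The definitions show that $m/K$, $\sqrt m$ and $\sum_{m'\le m}\sigma_{m'}$ are $O(\xi)$, and that $\nu_m=O(\xi/\varepsilon)$.

*Step 2: the softened filter.* Put $\Phi=\sum_j\varphi_j\le m$ and $M=\sum_j\mathbb E_*g_j^{(j)}$. By (4),
$$\sum_jg_j^{(j)}\le\sum_jc_j\mathbf 1\{W_j<0\}+2\sqrt m=\mathbb E_\omega N_L+2\sqrt m .$$
Also $\sum_jg_j=\mathbb E_\omega R_L$. Since $A_L\ge-\sqrt m$, we obtain
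$$M\le\beta\Phi+3\sqrt m.\tag{8}$$

Next, $R_L-N_L=(1-\beta)R_L+A_L\ge-\sqrt m$ in all cases. Suppose that $\hat\ell\le m$, so that $L\ge\hat\ell$.

- If $\hat\ell$ is the number of nonzero statistics, then $R_L-N_L=G$.
- Otherwise $A_{\hat\ell+1}<1$, hence $A_{\hat\ell}<2$. Then $R_L-N_L\ge(1-\beta)R_{\hat\ell}-\sqrt m\ge G-2-\sqrt m$.

Together with (6), this gives
$$\mathbb E(\Phi-M)\ge\mathbb EG-3\sqrt m-C.\tag{9}$$

*Step 3: a mixture of thresholds.* Let $k(\theta)=\#\{j:\varphi_j\ge\theta\}$ and $v(\theta)=\sum_jv_j(\theta)$. Give weight $K^{-2}$ to each $\theta\in\Theta$ and the remaining weight to $\infty$. Let $(\bar k,\bar v)$ be the resulting average of the points $(k(\theta),v(\theta))$. Put
$$z=\sum_{j\in\mathcal N}\min(\varphi_j,1/K).$$
At most $Km$ frequencies exceed $1/K$, and rounding to the grid loses at most $K^{-2}$ for each of them. Thus
$$\bar k\ge\sum_j(\varphi_j-1/K)_+-m/K\ge\Phi-z-(s+m)/K.\tag{10}$$

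For the cost, note that $K^{-2}\sum_{\theta\in\Theta}h_\theta(u)=(u-1/K)_+$. Hence $K^{-2}\sum_{\theta\in\Theta}q_\theta=1-q$, where $q(u)=\min\{1,1/(Ku)\}$ and $q(0)=1$. With $f_j=g_jq(\varphi_j)$, we have $z=\sum_{j\in\mathcal N}\mathbb E_*f_j$. Since $f_j^{(j)}\ge0$,
$$\bar v=M-\sum_{j=1}^p\mathbb E_*f_j^{(j)}\le M-z+\Delta',\qquad\Delta'=\Big|\sum_{j\in\mathcal N}\mathbb E_*\big(f_j-f_j^{(j)}\big)\Big|.\tag{11}$$
Lemma 2 and (5), with $a=1$ and $b=K$, give $\mathbb E\Delta'\le\sigma_m$. The quantity $z$ need not be small, but it is subtracted from both the size and the cost.

*Step 4: rounding.* We claim that some candidate satisfies
$$|S(\mathbf t)|\ge\bar k-1,\qquad\widehat V(\mathbf t)\le\bar v.\tag{12}$$
Consider the convex hull in the plane of the points $(k(\theta),v(\theta))$. Its lowest point with abscissa $\bar k$ lies on an edge or at a vertex. So there are $\theta\le\theta'$ and $w\in[0,1]$ with
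$$wk(\theta)+(1-w)k(\theta')=\bar k,\qquad wv(\theta)+(1-w)v(\theta')\le\bar v .$$
Let $J=\{j:\theta\le\varphi_j<\theta'\}$ and $l=\lfloor w|J|\rfloor$. Put $b_j=v_j(\theta)-v_j(\theta')\ge0$. If $l=0$, the constant candidate $\theta'$ satisfies (12).

Otherwise, arrange $[p]$ on a cycle and cut it into $|J|$ arcs, each containing exactly one element of $J$. Among the $|J|$ windows of $l$ consecutive arcs, the average of $\sum_{j\in\text{window}}b_j$ is $(l/|J|)\sum_jb_j\le w\sum_jb_j$. Choose a window that does not exceed this average, and use $\theta$ on it and $\theta'$ elsewhere. The window is an interval or the complement of one, so this defines a candidate. It has size $k(\theta')+l$ and satisfies (12).

*Step 5: admissibility.* Put $e=(s+m)/K+1+3\sqrt m+\Delta'$, so that $\mathbb Ee=O(\xi)$. By (8) and (10)–(12), the candidate of Step 4 satisfies
$$|S(\mathbf t)|-\widehat V(\mathbf t)\ge\Phi-M-e,\qquad\widehat V(\mathbf t)\le\beta|S(\mathbf t)|+e .$$
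If $|S(\mathbf t)|\ge\nu_m+2e/\varepsilon$, it is admissible, because $\beta+\varepsilon/2=\alpha-\varepsilon/2$. Then $\Gamma\ge\Phi-M-e$. If not, then $\Phi-M-e<\nu_m+2e/\varepsilon$, while $\Gamma\ge0$. Using $\Phi\le m$, we get in both cases
$$\min(\Gamma,m)\ge\Phi-M-e-\nu_m-2e/\varepsilon.\tag{13}$$

*Step 6: true discoveries.* If the algorithm selects a candidate at scale $\hat m$, then (3) gives $|\widehat S\cap\mathcal S|\ge\Gamma-\Delta_{\hat m}$. Let $\kappa=\sum_{m'>m}\Delta_{m'}/\nu_{m'}$.

When $\hat m>m$, admissibility gives $\Delta_{\hat m}\le\kappa|\widehat S|\le2\kappa\Gamma$. In that case $|\widehat S\cap\mathcal S|\ge(1-2\kappa)_+\Gamma\ge\min(\Gamma,m)-2\kappa m$. So in all cases
$$|\widehat S\cap\mathcal S|\ge\min(\Gamma,m)-\sum_{m'\le m}\Delta_{m'}-2\kappa m.\tag{14}$$
By Lemma 3, the last two terms have expectation $O(\xi)$, since $\mathbb E\kappa\le\sum_{m'>m}\varepsilon/(30K_{m'})=O((\Lambda/m)^{1/10})$. Combining (9), (13) and (14) proves (7). ∎

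### A.4 Proof of Proposition 2

Given the data, the $\tilde U_j$ are independent and uniform, and $\mathbb P_*(W_j\ge1-w)=(w-U_j)_+$ for $w\in[0,1]$. Let $J$ be any set determined by the data. Apply Hoeffding's inequality on a grid and use monotonicity. Outside an event of conditional probability $e^{-p^{1/4}}$, for large $p$, the counts
$$\#\{j\in J:W_j\ge1-w\}\quad\text{and}\quad\#\{j\in J:W_j\le w-1\}$$
are within $o(p)$ of their conditional means, uniformly in $w$. Such events are negligible in all the conditional expectations below. Statements about the data are meant with probability tending to one.

For $J=[p]$, the Glivenko–Cantelli theorem shows that the two counts divided by $p$ converge uniformly to
$$P(w)=\frac{w^2}4+\frac12\,\mathbb E(w-U)_+\qquad\text{and}\qquad Q(w)\ge\frac{w^2}4 .$$
Here $U$ is uniform on $[0,0.1]$, and equality holds in the second formula for $w\le0.9$. We also have $\#\{j:U_j\le u\}\le5.5up+o(p)$ uniformly in $u$.

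**KO.** The ratio $Q/P$ equals $1/11$ on $(0,0.1]$. On $[0.1,1]$ it is at least the increasing function $w^2/(w^2+2w-0.1)$, with equality up to $0.9$. So for $\beta\in(1/11,1/10]$ there is $w_\beta\in(0.1,0.15)$ such that $\beta P-Q$ is positive on $(0,w_\beta)$ and negative on $(w_\beta,1]$. The filter's threshold tends to $1-w_\beta$, and its power tends to $w_\beta-0.05$. Solving the quadratic gives $w_{0.1}=(1+\sqrt{0.1})/9$.

**AKO.** Uniformly in $j$, $\pi_j\ge(1-W_j)^2/4-o(1)$. The conditional $\gamma$-quantile of $1-W_j$ is $U_j+\gamma$. The aggregated p-value is therefore at least
$$\min\Big\{1,\frac{(U_j+\gamma)^2}{4\gamma}\Big\}-o(1)\ge U_j-o(1).$$
If BH selects $k$ features, each has $U_j\le0.1k/p+o(1)$. Hence $k\le0.55k+o(p)$, and $k=o(p)$.

**Averaged e-values.** Suppose that $k\ge\delta p$ features are selected, for a fixed $\delta>0$. Put $u=k/(6p)$, and let $J$ be the set of selected features with $U_j\ge u$. Then $|J|\ge k/12-o(p)$. For $j\in J$, the event $W_j\ge1-w$ requires $w\ge u$. Whatever the threshold $\tau$,
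$$\frac1{|J|}\sum_{j\in J}e_j\le\sup_{w\ge u}\frac{w-u}{w^2/4}+o(1)=\frac{6p}k+o(1).$$
This contradicts the requirement $e_j\ge10p/k$. Hence $k=o(p)$.

**FKO.** Take $m$ as in Appendix A.3, so that $p\le m=O(p)$. Fix a small $\delta>0$. Outside a negligible event, both before and after any single swap, $c_j=1$ when $|W_j|\ge1-w_\beta+\delta$ and $c_j=0$ when $|W_j|\le1-w_\beta-\delta$. Since $\delta$ is arbitrary,
$$\max_j\big|\varphi_j-(w_\beta-U_j)_+\big|\to0 .$$
A relevant feature always has $W_j\ge-0.1$, so outside that event $g_j^{(j)}=0$. Thus $\sum_{j\in\mathcal S}v_j(\theta)=o(1)$.

Take the constant candidate whose threshold is the grid point nearest to $w_\beta-0.1-\delta$. It selects all of $\mathcal S$ and $(0.1+\delta+o(1))s$ nulls. The sum $\sum_{j\in\mathcal N}h_\theta(\varphi_j)$ is also $(0.1+\delta+o(1))s$. By Lemma 3, so is the cost.

The ratio of cost to size tends to $(0.1+\delta)/(1.1+\delta)$, which is below $\beta$ for small $\delta$. Since $\nu_m=o(p)$, the candidate is admissible, and $\Gamma\ge s-o(s)$. Inequality (14) shows that the power tends to one. ∎

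### A.5 Finitely Many Draws

Estimate $\varphi_j$ by an average over $B$ draws. Estimate $v_j(\theta)$ by an average over $B$ outer draws, with $B$ inner draws for each $\varphi_j^{(j)}$ that is needed. At most $m$ features have $g_j^{(j)}\ne0$ in an outer draw, so scale $m$ requires $O(mB^2)$ evaluations of the statistic. The number of candidates is polynomial in $p$.

Fix $\zeta\in(0,1)$. The functions $q_\theta$ and their Lipschitz constants are bounded by a polynomial in $p$. By Hoeffding's inequality and a union bound, some $B$ polynomial in $p/\zeta$ makes all the estimates accurate to $\zeta/p^2$, with conditional probability at least $1-\zeta/p$.

On this event, since $K^2\le7p$, an estimated frequency at least $\theta$ implies $h_\theta(\varphi_j)\ge1-7\zeta/p$. So (3) holds for the estimated selections and costs with an extra term $8\zeta$, and the FDR is at most $\alpha+9\zeta$.

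The estimated costs are nonnegative and nonincreasing in $\theta$, so Step 4 applies to them unchanged. The bounds (10), (11) and (14) change by $O(1)$, and the complementary event costs at most $s\zeta/p\le1$ true discoveries. The power bound of Theorem 2 therefore remains valid, with a larger absolute constant.

As $B\to\infty$, the output converges almost surely to $\widehat S$ on every data set for which the comparisons made by Algorithm 1 between distinct quantities involve no exact tie.
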